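\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tf}{\textsc{f}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{var}

\begin{document}

\title[Disorder and wetting in dimension two]{Disorder and wetting transition in dimension two: irrelevance or infinite order}
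\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lattice Gaussian free field on $\bbZ^2$ in the presence of a wall and of IID random contact rewards. The wall potential is general: it may be hard or soft, and it may have barriers and exponential tails. We prove that the quenched transition is of infinite order in each of three situations: when disorder shifts the critical point; when the homogeneous free energy is not $O((h-h_c)^2)$, as at any first order transition; and when the disorder is strong. For Gaussian disorder we obtain a dichotomy. Either the quenched and homogeneous models have the same critical point and the same critical behavior, or the quenched transition is of infinite order. In contrast with higher dimensions, disorder therefore never creates a new finite critical exponent. We also exhibit a wall for which the critical point is shifted. The proofs need neither the value of the critical point nor the critical behavior of the homogeneous model.
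\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the effect of quenched disorder on the wetting transition of a two-dimensional interface, which is the case of a film on a substrate in three-dimensional space. The Harris criterion \cite{Harris} predicts when weak disorder matters. If the homogeneous free energy vanishes like $(h-h_c)^\nu$, disorder should be irrelevant for $\nu>2$ and relevant for $\nu<2$. The criterion does not say which critical behavior takes over when disorder is relevant.

For the lattice Gaussian free field (LGFF) on $\bbZ^d$ the literature gives the following picture.
\begin{itemize}
\item For $d\ge3$, Giacomin and Lacoin \cite{GLwet} proved that wetting on a hard or soft wall is of infinite order and that disorder is irrelevant. Without the wall, disorder is relevant and produces a new finite exponent: a first order transition becomes quadratic \cite{GL,GL2}.
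\item For $d=2$ a hard wall moves the transition to a non-trivial point \cite{CV}. Its order, with or without disorder, is left open in \cite{GLwet}. Physicists expect it to depend on the wall: it can be of first order \cite{NF}, have a continuously varying exponent, or be an essential singularity \cite{BHL,FH}.
\item For $d=2$ and no wall, Lacoin \cite{L2} proved that disorder makes the transition of infinite order. This is the closest earlier result. In that model the critical point is explicit, and at that point the annealed model is the free field itself.
\end{itemize}
Disordered wetting has also been analyzed for the low temperature solid-on-solid model, whose interface is rigid \cite{Choi}. For one-dimensional pinning, Giacomin and Toninelli \cite{GT} showed that disorder forces $\nu\ge2$, and it was predicted in \cite{TC,DR} that relevant disorder leads to a transition of infinite order. This prediction was verified for a recursive toy model in \cite{CDDHLS}, and for the copolymer with loop exponent one in \cite{BGL}.

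We show that in dimension two infinite order smoothing is a general law, valid for a large class of walls at once.
\begin{itemize}
\item If disorder is relevant, either in the sense of Harris or because it shifts the critical point, then the transition is of infinite order. The same holds at strong disorder for every wall in the class, including those of \cite{GLwet}.
\item For Gaussian disorder there is only one other possibility: the quenched free energy equals the homogeneous one, up to a constant factor in the distance to the critical point.
\end{itemize}
The two regimes are separated by a single number, the order of the largest moment of the partition function that does not grow exponentially at the quenched critical point.

\section{Model and results}

\subsection{Wetting models with a general wall}
We use the sup norm $|\cdot|$ on $\bbZ^2$. For a finite $D\subset\bbZ^2$, let $\partial D$ be the set of sites of $D^c$ with a nearest neighbor in $D$, and let $d_D(x)=\dist(x,D^c)$. We write $\|\nabla f\|^2$ for the sum of $(f_x-f_y)^2$ over unordered nearest neighbor pairs. The law $\bP^\psi_D$ of the LGFF in $D$ with boundary condition $\psi$ is defined by $\phi=\psi$ on $D^c$ and by the density
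\[
\bP^\psi_D(\dd\phi)\ \propto\ \exp\Big(-\frac12\sum_{\{x,y\}\cap D\ne\emptyset,\ x\sim y}(\phi_x-\phi_y)^2\Big)\prod_{x\in D}\dd\phi_x .
\]

A \emph{wall} is a Borel function $U:\bbR\to[-\infty,\infty)$ that is bounded above, is bounded on $[0,1]$, tends to $0$ at $+\infty$, and satisfies the following condition for some $a\ge1$, $J\ge0$ and $\kappa>0$:
\begin{equation}\label{eq:wall}
t\mapsto U(t)+Je^{-\kappa t}\quad\text{and}\quad t\mapsto U(-t)+Je^{-\kappa t}\quad\text{are non-increasing on }(a,\infty).
\end{equation}
In words, the repulsive force decays at least exponentially. No monotonicity is required on $[-a,a]$. The class contains:
\begin{itemize}
\item the walls $U=-K\ind_{(-\infty,0)}$, $K\in[0,\infty]$, of \cite{GLwet};
\item a hard wall at $0$ followed by any bounded and compactly supported sequence of wells and barriers;
\item a hard wall at $0$ followed by $J_1e^{-\kappa t}+J_2e^{-2\kappa t}$, with $J_1,J_2\in\bbR$, as in \cite{BHL,FH}.
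\end{itemize}

Set $\gd_x=\ind_{[0,1]}(\phi_x)$. For $v\in\bbR^{\bbZ^2}$ define
\[
Z^\psi_{D,v}:=\bE^\psi_D\Big[\exp\Big(\sum_{x\in D}\big(U(\phi_x)+v_x\gd_x\big)\Big)\Big],
\]
and call $\bP^\psi_{D,v}$ the corresponding Gibbs measure. The disorder $\{\go_x\}_{x\in\bbZ^2}$ is IID with law $\bbP$, centered and of unit variance. We assume that $\gl(t):=\log\bbE e^{t\go_x}$ is finite for all $t\in\bbR$. The disordered model corresponds to
\[
v_x=\gb\go_x-\gl(\gb)+h,\qquad D=\gL_N:=\{1,\dots,N\}^2,\qquad\psi\equiv0,
\]
with $\gb\ge0$ and $h\in\bbR$. In this case we write $Z_{N,h}$ and $\bP_{N,h}$.

\subsection{Main results}
By Proposition~\ref{th:exist} the limits
\begin{equation}\label{eq:fe}
\tf(\gb,h):=\lim_{N\to\infty}\frac{\bbE\log Z_{N,h}}{N^2},\qquad
\Psi_\gb(s,h):=\lim_{N\to\infty}\frac{\log\bbE[Z_{N,h}^s]}{N^2}\quad(s>0)
\end{equation}
exist and are finite. The free energy $\tf(\gb,\cdot)$ is convex, non-decreasing, $1$-Lipschitz, non-negative, and positive for large $h$. Since $\bbE Z_{N,h}$ is the homogeneous partition function, Jensen's inequality gives
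\begin{equation}\label{eq:ann}
\tf(\gb,h)\le\Psi_\gb(1,h)=\tf(0,h).
\end{equation}
Let $h_c(\gb):=\inf\{h:\tf(\gb,h)>0\}$. We always assume that the homogeneous model has a transition, that is, $h_c(0)>-\infty$. This is automatic if $U\le0$. Then $h_c(0)\le h_c(\gb)<\infty$. The transition is \emph{of infinite order} if
\[
\lim_{\tau\searrow0}\frac{\log\tf(\gb,h_c(\gb)+\tau)}{\log\tau}=\infty .
\]

\begin{theorem}\label{th:main}
For every wall there is a constant $e_0<\infty$ with the following property. For $\gb>0$, the transition is of infinite order as soon as one of these conditions holds:
\begin{enumerate}
\item $h_c(\gb)>h_c(0)$;
\item $\limsup_{\tau\searrow0}\tau^{-2}\,\tf(0,h_c(0)+\tau)=\infty$;
\item $\gb\gl'(\gb)-\gl(\gb)>e_0$.
\end{enumerate}
Moreover, for every $\gb>0$ there is $C$ such that $\tf(\gb,h_c(\gb)+\tau)\le C\tau^2$ for all $\tau>0$.
\end{theorem}

Condition (2) is the Harris condition for relevance, and it does not involve $\gb$. In particular, arbitrarily weak disorder turns any first order wetting transition into one of infinite order.

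The left-hand side of (3) is the relative entropy of the law of $\go_x$ tilted by $e^{\gb\go_x}$. It equals $\gb^2/2$ for Gaussian disorder. It diverges as $\gb\to\infty$ unless $\go_x$ has an atom at the top of its support.

\begin{theorem}\label{th:dicho}
Let $\go$ be Gaussian. For every wall there is $\gb_c\in[0,\infty]$ such that:
\begin{enumerate}
\item if $0<\gb<\gb_c$, then $h_c(\gb)=h_c(0)=:h_c$, and there is $\theta\in(0,1)$ such that for all $\tau>0$
\begin{equation}\label{eq:irrel}
\theta^{-1}\,\tf(0,h_c+\theta\tau)\ \le\ \tf(\gb,h_c+\tau)\ \le\ \tf(0,h_c+\tau);
\end{equation}
\item if $\gb>\gb_c$, the transition is of infinite order;
\item if $0<\gb_c<\infty$, one of these two conclusions holds at $\gb=\gb_c$.
\end{enumerate}
Under condition (2) of Theorem~\ref{th:main} we have $\gb_c=0$. If the homogeneous transition is not of infinite order, then $\gb_c<\infty$.
\end{theorem}

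So if the quenched free energy has a finite critical exponent, it is the exponent of the homogeneous model. This is false for $d\ge3$, where for $U\equiv0$ the exponent jumps from $1$ to $2$ \cite{GL}.

In \cite{GLwet,GL,L2} the quenched and homogeneous critical points coincide. The next result shows that case (1) of Theorem~\ref{th:main} does occur, so that there are infinite order transitions at a shifted critical point.

\begin{proposition}\label{th:shift}
Let $U(t)=-\infty$ for $t<0$ and $U(t)=-e^{-\kappa t}$ for $t\ge0$. If $\kappa>0$ is small enough, there is $C$ such that $h_c(\gb)\ge\gl(\gb)-2\gl(\gb/2)-C$ for all $\gb>0$. In particular, for Gaussian disorder $h_c(\gb)>h_c(0)$ when $\gb$ is large.
\end{proposition}

\begin{rem}
For the walls of \cite{GLwet}, Theorem~\ref{th:main} shows that the disordered transition in dimension two is never of first order, and that it is of infinite order at strong disorder. The first statement answers, for $\gb>0$, the question raised in the remark that follows the path theorem of that paper.

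The proofs are unchanged if $[0,1]$ is replaced by $[-1,1]$. For $U\equiv0$ and this window, $\tf(0,h)$ is of order $h/\sqrt{|\log h|}$ \cite{L2}, so condition (2) holds. We thus recover the infinite order statement of \cite{L2} under our moment assumption, but not the explicit bounds given there.
\end{rem}

\begin{rem}
We do not determine the critical behavior of the homogeneous model, and we give no rate in the infinite order statements. We also do not prove that $\gb_c>0$ when $\nu>2$, which is the remaining half of the Harris criterion. Repulsive tails with power law decay are excluded by \eqref{eq:wall}.
\end{rem}

\subsection{Outline of the proof}
The central object is the \emph{critical moment}
\[
s_*=s_*(\gb):=\sup\{s>0:\ \Psi_\gb(s,h_c(\gb))=0\}.
\]
In Section~\ref{sec:moment} we show that $s_*>0$, with a version of the rare stretch strategy of \cite{BG,GT}. We then prove that the transition is of infinite order if $s_*\le1$ (Section~\ref{sec:smooth}), and that disorder is irrelevant if $s_*>1$ (Section~\ref{sec:irrel}).

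Here is the mechanism for $s=s_*\le1$. At the critical point, moments of order slightly larger than $s$ grow exponentially. This produces a set of environments in a large box that has a very small probability $p$, yet carries a fraction at least $p^\gep$ of the $s$-th moment of the partition function of the box, with $\gep$ arbitrarily small. We penalize by a factor $1/2$ each box of the system that has such an environment. On the scale of the quenched free energy this costs at most $p$. For the $s$-th moment, it compensates an increase of $h$ by roughly $p^\gep$. Hence $\tf(\gb,h_c(\gb)+p^\gep)$ is at most of order $p$.

To compare the two effects we must be able to insert a rare box wherever the field has a contact. This is cheap because in dimension two the field at distance $R$ from a contact has height $O(\log R)$, whatever the environment (Section~\ref{sec:field}). An estimate of this type is used in \cite{CV}, where it is attributed to \cite{DMRR}.

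Fractional moments entered the study of pinning models in \cite{Ton,DGLT}, and atypical regions are penalized in \cite{L2,BGL}. The comparison of two partial derivatives is modeled on the enhancement argument of Aizenman and Grimmett \cite{AG}. The proof of \eqref{eq:irrel} is a two-parameter version of the Gaussian convexity argument of Chen \cite{Chen}.

\section{Estimates on the field}\label{sec:field}

In this section the constants depend only on $U$. In particular, all the estimates are uniform in $v$.

Let $G_D$ be the covariance of $\bP^\psi_D$. For $b\in\bbR^D$,
\begin{equation}\label{eq:var}
\langle b,G_Db\rangle=\sup\big\{\langle b,f\rangle^2:\ f=0\text{ on }D^c,\ \|\nabla f\|=1\big\}.
\end{equation}
The potential kernel $\mathfrak a$ of $\bbZ^2$ is harmonic outside the origin and satisfies $c\log(1+|x|)\le\mathfrak a(x)\le C\log(1+|x|)$. Moreover
\begin{equation}\label{eq:green}
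G_D(x,x)\le C_1\log(1+|x-z|)\qquad\text{for }x\in D,\ z\notin D;
\end{equation}
see \cite[Ch.~4]{LL}. Set
\[
\bar w(t):=\ind_{\{t>a\}}\exp(-Je^{-\kappa t}).
\]
This function is non-decreasing, log-concave and at most $1$. The first function in \eqref{eq:wall} is non-negative on $(a,\infty)$, so $\bar w\le e^{U+v_x\ind_{[0,1]}}$.

We have $1-\bar w(t)\le(e^{\kappa a}+J)e^{-\kappa t}$ for all $t$. We can therefore fix $K_0$ with the following property. If $r\ge1$ and $X$ is Gaussian, with mean at least $K_0\log(1+r)$ and variance at most $C_1\log(1+r)$, then
\begin{equation}\label{eq:onesite}
E[1-\bar w(X)]\le\tfrac14(1+r)^{-4}.
\end{equation}
Finally, let $\bP^+_D$ be the probability proportional to $\prod_{x\in D}\bar w(\phi_x)\,\bP^1_D(\dd\phi)$, where $\bP^1_D$ has boundary condition $\psi\equiv1$.

\begin{lemma}\label{th:dom}
If $|\psi|\le1$, then under $\bP^\psi_{D,v}$ both $\phi$ and $-\phi$ are stochastically dominated by $\bP_D^+$. Moreover, for $x\in D$ and $b\in\bbR^D$,
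\begin{gather}
\bE^+_D[\phi_x]\le C\log(1+d_D(x)),\qquad \Var_{\bP^+_D}(\phi_x)\le G_D(x,x),\label{eq:height}\\
\log\bE^+_D\big[e^{\langle b,\phi\rangle}\big]\le\bE^+_D\langle b,\phi\rangle+\tfrac12\langle b,G_Db\rangle.\label{eq:BL}
\end{gather}
\end{lemma}

\begin{proof}
We use the Holley--Preston criterion \cite{Preston}: a density $f_2$ stochastically dominates a density $f_1$ if
$f_2(\phi\vee\phi')f_1(\phi\wedge\phi')\ge f_2(\phi)f_1(\phi')$ for all $\phi,\phi'$. The Gaussian factors satisfy this inequality when the boundary conditions are ordered. For a single site weight $w=e^{U+v_x\ind_{[0,1]}}$ we need $\bar w(t')w(t)\ge\bar w(t)w(t')$ for $t<t'$. This is trivial if $t\le a$, and it follows from \eqref{eq:wall} if $t>a$. The same applies to $w(-\,\cdot)$, and the domination follows.

Since $\bar w$ is log-concave, the Brascamp--Lieb inequality \cite{BL} bounds the covariance of $\bP^+_D$, and of all its exponential tilts, by $G_D$. This gives the variance bound and \eqref{eq:BL}.

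To bound the mean, choose $z\notin D$ with $|x-z|=d_D(x)$. Set $\psi'=1+K\mathfrak a(\cdot-z)$, with $K$ so large that $K\mathfrak a\ge K_0\log(1+|\cdot|)$. By the same criterion, raising the boundary condition from $1$ to $\psi'$ increases the mean. The function $\psi'$ is harmonic in $D$, so it is the mean of $\bP^{\psi'}_D$. By \eqref{eq:green} and \eqref{eq:onesite},
\[
\bE^{\psi'}_D\Big[\prod_{y\in D}\bar w(\phi_y)\Big]\ge1-\frac14\sum_{y\ne z}(1+|y-z|)^{-4}\ge\frac12 .
\]
Hence $\bE^+_D[\phi_x]\le\psi'_x+2G_D(x,x)^{1/2}\le C\log(1+d_D(x))$.
\end{proof}

\begin{lemma}\label{th:bc}
For all $D$, $\psi$ and $v$,
\[
\big|\log Z^\psi_{D,v}-\log Z^0_{D,v}\big|\le C\sum_{y\in\partial D}(1+\psi_y^2).
\]
\end{lemma}

\begin{proof}
For $x\in D$ let $b_x=\sum_{y\sim x,\,y\notin D}\psi_y$, and define $\bar b$ in the same way from $|\psi|$. Then
\[
Z^\psi_{D,v}/Z^0_{D,v}=e^{-\langle b,G_Db\rangle/2}\,\bE^0_{D,v}\big[e^{\langle b,\phi\rangle}\big].
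\]
Write $S=\sum_{y\in\partial D}(1+\psi_y^2)$. Apply \eqref{eq:var} and the Cauchy--Schwarz inequality on the edges between $D$ and $\partial D$. This shows that $\langle b,G_Db\rangle$ and $\langle\bar b,G_D\bar b\rangle$ are at most $4S$. Since $\bar b$ is supported on $\{d_D=1\}$, \eqref{eq:height} gives $\bE^+_D\langle\bar b,\phi\rangle\le CS$.

We have $|\langle b,\phi\rangle|\le\langle\bar b,\phi^+\rangle+\langle\bar b,\phi^-\rangle$, and $\phi>0$ under $\bP^+_D$. Jensen's inequality, the Cauchy--Schwarz inequality and Lemma~\ref{th:dom} therefore yield
\[
-2\,\bE^+_D\langle\bar b,\phi\rangle\le\log\bE^0_{D,v}\big[e^{\langle b,\phi\rangle}\big]\le\log\bE^+_D\big[e^{2\langle\bar b,\phi\rangle}\big]\le CS,
\]
where the last step is \eqref{eq:BL}.
\end{proof}

\begin{lemma}\label{th:lift}
For all $D$ and $v$ we have $\log Z^0_{D,v}\ge-C\sum_{x\in D}d_D(x)^{-2}$.
\end{lemma}

\begin{proof}
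Let $F(\phi)=\prod_{x\in D}\bar w(\phi_x)\le1$, so that $Z^0_{D,v}\ge\bE^0_D[F]$. Let $f=K_0\log(1+d_D)$. This function vanishes on $D^c$, and $\|\nabla f\|^2\le4K_0^2\sum_{x\in D}d_D(x)^{-2}$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[
\bE^0_D[F(\phi+f)]^2\le e^{\|\nabla f\|^2}\,\bE^0_D[F].
\]
By the FKG inequality and \eqref{eq:onesite}, $\bE^0_D[F(\phi+f)]\ge\prod_{x\in D}\big(1-\frac14d_D(x)^{-2}\big)$. The claim follows.
\end{proof}

\section{The critical moment}\label{sec:moment}

\begin{proposition}\label{th:s0}
There is $s_0>0$, depending only on $U$, such that $\tf(\gb,h)=0$ implies $\Psi_\gb(s_0,h)=0$.
\end{proposition}

\begin{proof}
Fix $R\ge1$ and $g\in\bbR$ such that $p:=\bbP(\log Z_{R,h}\ge g)>0$. For $N=k(R+2)$, divide $\gL_N$ into $k^2$ square cells of side $R+2$. Each cell consists of an inner square $B$ of side $R$ and a frame of $4R+4$ sites. Call the cell \emph{good} if $\log Z^0_{B,v}\ge g$. Cells are good independently with probability $p$, and independently of the disorder on the frames.

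We apply Lemma~\ref{th:glue} with $\Gamma$ the union of the frames of the good cells. The remaining pieces are the inner squares of the good cells and the union $D$ of all the other cells. We estimate the expectation of each term in that lemma.

The good inner squares contribute at least $k^2pg$. We have $\bbE|\Gamma|=k^2p(4R+4)$, and $\bbE\sum_{x\in\Gamma}v_x=(h-\gl(\gb))\,\bbE|\Gamma|$.

Enumerate $\Gamma$ frame by frame, from left to right in each row of cells, going around each frame from its lower left corner. Then $r_i=1$ except at these corners. At such a corner $r_i\le(R+2)j$, where the $j$-th cell to the left is the first one that is good or lies outside $\gL_N$. The variable $j$ is independent of the current cell and has mean at most $1/p$. By Jensen's inequality,
\[
\bbE\sum_i\log r_i\le k^2p\log\frac{R+2}p .
\]

For $D$ we use Lemma~\ref{th:lift}. Let $L=(R+2)/\sqrt p$. For $x\in D$,
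\[
d_D(x)^{-2}\le L^{-2}+d_{\gL_N}(x)^{-2}+\sum_{Q\text{ good}}\dist(x,Q)^{-2}\ind_{\{\dist(x,Q)\le L\}}.
\]
After summation over $x$, the first term gives at most $k^2p$ and the second at most $CN$. Each good cell gives at most $C\sum_{r\le L}(R+r)r^{-2}\le C(R+\log(1/p))$.

Letting $k\to\infty$ we obtain
\[
\tf(\gb,h)\ \ge\ \frac p{(R+2)^2}\Big(g-C_0\log\frac1p-C'R\Big),
\]
where $C_0$ depends only on $U$, while $C'$ depends also on $h$ and $\gl(\gb)$. If $\tf(\gb,h)=0$, it follows that for all $g$ and $R$
\[
\bbP(\log Z_{R,h}\ge g)\le\exp\big(-(g-C'R)/C_0\big).
\]
With $s_0=1/(2C_0)$ this gives $\bbE[Z_{R,h}^{s_0}]\le2e^{s_0C'R}$, so $\Psi_\gb(s_0,h)\le0$. The reverse inequality holds because $\Psi_\gb(s,h)\ge s\,\tf(\gb,h)$.
\end{proof}

By continuity $\tf(\gb,h_c(\gb))=0$, so $s_*\in[s_0,\infty]$. The function $s\mapsto\Psi_\gb(s,h_c(\gb))$ is convex, finite and non-negative on $(0,\infty)$, and $\Psi_\gb(s,h_c(\gb))/s$ is non-decreasing. Hence it vanishes at every finite $s\le s_*$ and is positive for $s>s_*$. In view of \eqref{eq:ann},
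\begin{equation}\label{eq:shift}
h_c(\gb)>h_c(0)\quad\Longleftrightarrow\quad s_*<1 .
\end{equation}

\section{Smoothing of the transition}\label{sec:smooth}

In this section $\gb>0$ is fixed and $h_c=h_c(\gb)$.

\begin{proposition}\label{th:smooth}
If $s_*\le1$, the transition is of infinite order. If $1<s_*<\infty$, then $h_c=h_c(0)$ and
\begin{equation}\label{eq:nu}
\liminf_{\tau\searrow0}\frac{\log\tf(0,h_c+\tau)}{\log\tau}\ \ge\ \frac{s_*}{s_*-1}.
\end{equation}
\end{proposition}

We write $s=s_*<\infty$, and we begin by constructing the rare boxes.

\begin{lemma}\label{th:rare}
For every $\gep>0$ there is $\gamma>0$ with the following property. For all large $R$ there is an event $\cB_R$, depending only on the disorder in $\gL_R$, such that
\[
\bbP(\cB_R)\le e^{-\gamma R^2}\qquad\text{and}\qquad
\bbE\big[Z^s_{R,h_c}\ind_{\cB_R}\big]\ge e^{-\gep\gamma R^2}\,\bbE\big[Z^s_{R,h_c}\big].
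\]
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_\gb(\cdot,h_c)$ and $Z=Z_{R,h_c}$. Choose $r\in(s,s+\gep s/8)$ at which the convex function $\Psi$ is differentiable. Since $\Psi(r)>0=\Psi(s)$, we have $m:=\Psi'(r)>0$. Set
\[
\cB_R=\big\{mR^2/2\le\log Z\le2mR^2\big\}.
\]
For $u\in(0,r)$, Markov's inequality bounds $\bbE[Z^r\ind_{\cB_R^c}]/\bbE[Z^r]$ by
\[
e^{R^2(\Psi(r+u)-\Psi(r)-2mu+o(1))}+e^{R^2(\Psi(r-u)-\Psi(r)+mu/2+o(1))}.
\]
For small $u$ this tends to zero as $R\to\infty$. Thus $\bbE[Z^r\ind_{\cB_R}]\ge\frac12\bbE[Z^r]\ge1$ for large $R$, and
\[
\bbE[Z^s\ind_{\cB_R}]\ge e^{-2m(r-s)R^2}\ge e^{-\gep smR^2/4}.
\]
On the other hand $\bbP(\cB_R)\le e^{-smR^2/2}\,\bbE[Z^s]$, and $\bbE[Z^s]=e^{o(R^2)}$. Both claims follow with $\gamma=sm/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:smooth}]
Fix an integer $q\ge2$ and apply Lemma~\ref{th:rare} with $\gep=1/(2q^2)$. For small $\tau>0$, let $R$ be the smallest integer such that $e^{-\gamma R^2}\le\tau^q$. Then $\gamma R^2\sim q\log(1/\tau)$, and in particular $\tau\le R^{-2}$.

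Take $N=kR$ and divide $\gL_N$ into $k^2$ translates $B$ of $\gL_R$. Let $\chi_B$ be the indicator of the translate of $\cB_R$ to $B$, and let $n=\sum_B\chi_B$. We study
\[
\Phi(h,t):=\bbE\big[Z_{N,h}^s\,t^n\big],\qquad h\in[h_c,h_c+\tau],\quad t\in[1/2,1].
\]
This is a $C^1$ function. Writing $Z=Z_{N,h}$,
\begin{equation}\label{eq:der}
\partial_h\Phi=s\sum_B\sum_{z\in B}\bbE\big[t^nZ^s\,\bE_{N,h}[\gd_z]\big],\qquad
\partial_t\Phi=\sum_B\bbE\big[t^{n-1}Z^s\chi_B\big].
\end{equation}

\smallskip
\noindent\emph{Step 1: the field is low around a contact.}
Let $z\in B$. Given the value $\phi_z\in[0,1]$, the measure $\bP_{N,h}$ is of the type considered in Lemma~\ref{th:dom}, with $D=\gL_N\setminus\{z\}$. For $y\in\partial B\cap\gL_N$ we have $d_D(y)\le R$, so \eqref{eq:green} and \eqref{eq:height} give
\[
\bE_{N,h}[\phi_y^2\mid\gd_z=1]\le2\,\bE^+_D[\phi_y^2]\le C(\log R)^2.
\]
By Markov's inequality, for a suitable $C_2=C_2(U)$ the event
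\[
\cL_B:=\Big\{\sum_{y\in\partial B}\phi_y^2\le C_2R(\log R)^2\Big\}
\]
has conditional probability at least $1/2$. Set $Y_B:=Z\,\bP_{N,h}(\cL_B)$. We have shown that, for every $\go$,
\begin{equation}\label{eq:low}
Z\,\bE_{N,h}[\gd_z]\le2Y_B .
\end{equation}

\smallskip
\noindent\emph{Step 2: inserting a rare box.}
By the Markov property of the LGFF,
\[
Y_B=\int_{\cL_B}Z^\psi_{B,v}\ \mathfrak m(\dd\psi).
\]
Here $\mathfrak m$ is the law of the field outside $B$ under $\bP^0_{\gL_N}$, multiplied by the weights of the sites of $\gL_N\setminus B$. Neither $\mathfrak m$ nor $\mu:=\mathfrak m(\cL_B)$ depends on the disorder in $B$.

Let $Z_B$ be the partition function of $B$ with zero boundary condition and $h=h_c$. Lemma~\ref{th:bc} and the bound $0\le h-h_c\le R^{-2}$ give
\[
e^{-\zeta}\mu Z_B\le Y_B\le e^{\zeta}\mu Z_B,\qquad\zeta:=CR(\log R)^2 .
\]
Denote by $\bbE_B$ the expectation over the disorder in $B$ only. By Lemma~\ref{th:rare} and $Y_B\le Z$,
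\begin{align*}
\bbE_B\big[t^{\chi_B}Y_B^s\big]
&\le e^{s\zeta}\mu^s\,\bbE[Z_B^s]
\le e^{s\zeta+\gep\gamma R^2}\mu^s\,\bbE[Z_B^s\chi_B]\\
&\le e^{2s\zeta+\gep\gamma R^2}\,\bbE_B\big[Z^s\chi_B\big].
\end{align*}
Multiply by $t^{n-\chi_B}$, which does not depend on the disorder in $B$. Then take the expectation and sum over $B$. Since $t^{n-\chi_B}\chi_B=t^{n-1}\chi_B$, we get
\begin{equation}\label{eq:insert}
\sum_B\bbE\big[t^nY_B^s\big]\le e^{2s\zeta+\gep\gamma R^2}\,\partial_t\Phi .
\end{equation}

\smallskip
\noindent\emph{Step 3: a differential inequality.}
Set $\eta=0$ if $s\le1$, and $\eta=\tau^{(1-1/q)/(s-1)}$ if $s>1$. In both cases
\begin{equation}\label{eq:young}
Z^{s-1}Y_B\le\tau^{-1+1/q}\,Y_B^s+\eta Z^s .
\end{equation}
For $s\le1$ this follows from $Y_B\le Z$. For $s>1$, consider separately the cases $Y_B\le\eta Z$ and $Z<Y_B/\eta$. Combining \eqref{eq:der}--\eqref{eq:young},
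\[
\partial_h\Phi\le2sR^2e^{2s\zeta+\gep\gamma R^2}\,\tau^{-1+1/q}\,\partial_t\Phi+2s\eta N^2\Phi .
\]
As $\tau\searrow0$ we have $2sR^2e^{2s\zeta+\gep\gamma R^2}=\tau^{-1/(2q)+o(1)}$. So for small $\tau$, uniformly in $k$,
\[
\partial_h\Phi\le\frac1{2\tau}\,\partial_t\Phi+2s\eta N^2\Phi .
\]
We integrate along the segment $u\mapsto(h_c+u,\,1-u/(2\tau))$, $u\in[0,\tau]$, and use $\Psi_\gb(s,h_c)=0$. This gives
\begin{equation}\label{eq:key}
\limsup_{k\to\infty}\frac1{N^2}\log\bbE\big[Z^s_{N,h_c+\tau}\,2^{-n}\big]\le2s\eta\tau .
\end{equation}

\smallskip
\noindent\emph{Step 4: conclusion.}
Let $s\le1$. By Jensen's inequality the logarithm in \eqref{eq:key} is at least
$s\,\bbE\log Z_{N,h_c+\tau}-k^2\,\bbP(\cB_R)\log2$. Hence $\tf(\gb,h_c+\tau)\le\tau^q/s$ for small $\tau$. Since $q$ is arbitrary, the transition is of infinite order.

Let $s>1$. Then $h_c=h_c(0)$ by \eqref{eq:shift}. H\"older's inequality gives
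\[
\bbE[Z]\le\bbE\big[Z^s2^{-n}\big]^{1/s}\,\bbE\big[2^{n/(s-1)}\big]^{1-1/s}.
\]
The $\chi_B$ are independent, so $\log\bbE[2^{n/(s-1)}]\le k^22^{1/(s-1)}\bbP(\cB_R)$. Therefore
\[
\tf(0,h_c+\tau)\le2\tau^{1+(1-1/q)/(s-1)}+2^{1/(s-1)}\tau^q
\]
for small $\tau$. Letting $q\to\infty$ we obtain \eqref{eq:nu}.
\end{proof}

\section{The irrelevant case and the proof of the main results}\label{sec:irrel}

In this section $h_c$ stands for $h_c(0)$.

\begin{proposition}\label{th:irr}
Let $\gb>0$, and assume that $\Psi_\gb(s,h_c)=0$ for some $s>1$. Then:
\begin{enumerate}
\item there is $C$ such that $\tf(0,h_c+\tau)\le C\tau^2$ for all $\tau>0$;
\item $\gb\gl'(\gb)-\gl(\gb)\le C_3\,s/(s-1)$, where $C_3>0$ depends only on $U$;
\item if $\go$ is Gaussian, \eqref{eq:irrel} holds with $\theta=1-1/s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $h=h_c+\tau$. Let $\tilde\bbP$ have density $Z_{N,h}/\bbE Z_{N,h}$ with respect to $\bbP$, and let $H$ be its relative entropy, so that $\tilde\bbE\log Z_{N,h}=H+\log\bbE Z_{N,h}$. Set
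\[
\rho:=N^{-2}\partial_h\log\bbE Z_{N,h}=N^{-2}\,\tilde\bbE\,\partial_h\log Z_{N,h}\in[0,1].
\]
By convexity $\log Z_{N,h_c}\ge\log Z_{N,h}-\tau\,\partial_h\log Z_{N,h}$. The entropy inequality then gives
\begin{equation}\label{eq:ent}
\log\bbE[Z^s_{N,h_c}]\ge s\,\tilde\bbE\log Z_{N,h_c}-H\ge(s-1)H+s\log\bbE Z_{N,h}-s\tau\rho N^2 .
\end{equation}
A direct computation shows that $\tilde\bbE\sum_{x\in\gL_N}\go_x=\gl'(\gb)\rho N^2$. So, again by the entropy inequality,
\[
H\ge N^2\sup_t\big(t\gl'(\gb)\rho-\gl(t)\big)\ge c\rho^2N^2 ,
\]
where we used $\gl'(\gb)>0$ and $\gl(t)=O(t^2)$ near $0$.

The left-hand side of \eqref{eq:ent} is $o(N^2)$, and $\tf(0,h)\ge0$. It follows that $\limsup_N\rho\le C\tau$. By convexity, $\tf(0,h)\le\tf(0,h_c)+\tau\limsup_N\rho\le C\tau^2$.

\smallskip
(2) By \eqref{eq:all} and the convexity of $\gl$,
\[
0=\Psi_\gb(s,h_c)\ge s(h_c-C)+\gl(s\gb)-s\gl(\gb)\ge s(h_c-C)+(s-1)\big(\gb\gl'(\gb)-\gl(\gb)\big).
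\]

\smallskip
(3) The upper bound is \eqref{eq:ann}. For the lower bound we use the Bou\'e--Dupuis formula \cite{BD}, in the form of \cite[Lemma~1]{Chen}. If $W$ is a standard Brownian motion in $\bbR^{\gL_N}$ and $f$ is Lipschitz, then
\begin{equation}\label{eq:BD}
\log E\,e^{f(W_1)}=\sup_uE\Big[f\Big(W_1+\int_0^1u_t\dd t\Big)-\frac12\int_0^1\|u_t\|^2\dd t\Big].
\end{equation}
The supremum is over progressively measurable $u$ with $E\int_0^1\|u_t\|^2\dd t<\infty$.

The function $f_h(\go):=\log Z_{N,h}$ is Lipschitz in $\go$ and jointly convex in $(\go,h)$. Since $1-\theta=1/s$, for every $y\in\bbR^{\gL_N}$
\[
f_{h_c+\theta\tau}(W_1+y)\le\theta f_{h_c+\tau}(W_1)+\frac1s\,f_{h_c}(W_1+sy).
\]
Take $y=\int_0^1u_t\dd t$, and apply \eqref{eq:BD} to the function $sf_{h_c}$ with the control $su$. We get
\[
E\Big[f_{h_c+\theta\tau}(W_1+y)-\frac12\int_0^1\|u_t\|^2\dd t\Big]\le\theta\,\bbE\log Z_{N,h_c+\tau}+\frac1{s^2}\log\bbE[Z^s_{N,h_c}].
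\]
The supremum over $u$ of the left-hand side is $\log\bbE Z_{N,h_c+\theta\tau}$. Dividing by $N^2$ and letting $N\to\infty$ gives $\tf(0,h_c+\theta\tau)\le\theta\,\tf(\gb,h_c+\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $s_*\le1$, the transition is of infinite order by Proposition~\ref{th:smooth}. Together with $\tf(\gb,h_c(\gb)+\tau)\le\tau$, this also gives the quadratic bound.

Suppose that $s_*>1$. By \eqref{eq:shift} we have $h_c(\gb)=h_c$, so condition (1) fails and Proposition~\ref{th:irr} applies to every finite $s\in(1,s_*]$. Its first item shows that condition (2) fails, and with \eqref{eq:ann} it gives the quadratic bound.

It remains to treat condition (3) when $s_*>1$. Let
\[
\nu:=\liminf_{\tau\searrow0}\frac{\log\tf(0,h_c+\tau)}{\log\tau}\in[1,\infty],
\]
which depends only on $U$. We have $\nu\ge\inf_{1<s<s_*}s/(s-1)$: this is \eqref{eq:nu} if $s_*<\infty$, and it is trivial otherwise. By Proposition~\ref{th:irr}(2),
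\begin{equation}\label{eq:strong}
s_*(\gb)>1\quad\Longrightarrow\quad\gb\gl'(\gb)-\gl(\gb)\le C_3\,\nu .
\end{equation}
If $\nu<\infty$, take $e_0=C_3\nu$, so that condition (3) excludes $s_*>1$. If $\nu=\infty$, the transition is of infinite order by \eqref{eq:ann}, and we take $e_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dicho}]
We claim that $s_*(\gb)>1$ and $0<\gb'<\gb$ imply $s_*(\gb')>1$. Indeed, $h_c(\gb)=h_c$ and $\Psi_\gb(s,h_c)=0$ for some $s>1$. Write $\gb\go=\gb'\go'+(\gb^2-\gb'^2)^{1/2}\go''$, with $\go'$ and $\go''$ independent standard Gaussian fields. The partition function at $\gb'$ is then the conditional expectation, given $\go'$, of the one at $\gb$. Jensen's inequality gives $\Psi_{\gb'}(s,h_c)=0$. By Proposition~\ref{th:irr}(3) we have $h_c(\gb')=h_c$, and so $s_*(\gb')\ge s$.

Set $\gb_c:=\sup\{\gb>0:s_*(\gb)>1\}$, with $\sup\emptyset=0$. When $s_*(\gb)>1$, conclusion (1) holds by \eqref{eq:shift} and Proposition~\ref{th:irr}(3). When $s_*(\gb)\le1$, conclusion (2) holds by Proposition~\ref{th:smooth}. This proves (1)--(3). The last two assertions follow from Proposition~\ref{th:irr}(1) and from \eqref{eq:strong}.
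\end{proof}

\section{A shifted critical point: proof of Proposition~\ref{th:shift}}

As in \cite{Ton}, we bound a fractional moment at strong disorder. Let $N$ be a power of $2$. For $S\subset\gL_N$ set
\[
z(S):=\bE^0_{\gL_N}\Big[e^{\sum_{x\in\gL_N}U(\phi_x)}\,\ind_{\{\{x\in\gL_N:\,\gd_x=1\}=S\}}\Big].
\]
Then $Z_{N,h}=\sum_Sz(S)\prod_{x\in S}e^{v_x}$ and $z(\emptyset)\le1$. For $S\ne\emptyset$, let $T=T(S)$ be the tree of the dyadic subsquares of $\gL_N$, of side $2^k$ with $k\ge0$, that meet $S$. We call $k$ the level of the square. We claim that for small $\kappa$
\begin{equation}\label{eq:tree}
z(S)\le C_\kappa^{|S|}\,2^{-10|T(S)|}.
\end{equation}

Fix an order on $\gL_N$. For $x\in S$, let $Q_x$ be the largest dyadic square in which $x$ is the first point of $S$, and let $k_x$ be its level. The chains $\{Q:\ x\in Q\subset Q_x\}$ partition $T$, so $\sum_{x\in S}(k_x+1)=|T|$. The $Q_x$ are distinct, so each site belongs to at most one of them per level.

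Write $\bar\phi_Q$ for the average of $\phi$ over $Q$. By Jensen's inequality,
\[
\sum_{y\in\gL_N}e^{-\kappa\phi_y}\ge\sum_{x\in S}2^{-k_x-1}\sum_{y\in Q_x}e^{-\kappa\phi_y}\ge\sum_{x\in S}2^{k_x-1}e^{-\kappa\bar\phi_{Q_x}}.
\]
The inequality $e^u\ge u$ gives
\[
2^{k-1}e^{-\kappa m}\ge\frac{(k+1)\log2}\kappa-m-\frac{\log(4/\kappa)}\kappa .
\]
Using also $\gd_x\le e^{1-\phi_x}$, we obtain
\begin{equation}\label{eq:chernoff}
z(S)\le C_\kappa^{|S|}\,2^{-|T|/\kappa}\,\bE^0_{\gL_N}\big[e^{X(\phi)}\big],\qquad X(f):=\sum_{x\in S}\big(\bar f_{Q_x}-f_x\big).
\end{equation}

We bound the variance of $X(\phi)$. Telescope each term of $X(f)$ along its chain. If $Q$ has level $k$ and $Q'$ is one of its four children, the $\ell^1$ Poincar\'e inequality on $Q$ gives $|\bar f_Q-\bar f_{Q'}|\le C2^{-k}\sum_{e\subset Q}|\nabla_ef|$, where the sum is over the edges inside $Q$. Hence
\[
|X(f)|\le C\sum_eg_e|\nabla_ef|,\qquad g_e:=\sum_{Q\in T:\ e\subset Q}2^{-k(Q)},
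\]
with $k(Q)$ the level of $Q$. An edge lies in at most one square per level, so $g_e^2\le4\sum_{Q\in T:\,e\subset Q}4^{-k(Q)}$. Thus $\sum_eg_e^2\le8|T|$. By \eqref{eq:var}, the centered Gaussian variable $X(\phi)$ has variance at most $C|T|$, with $C$ an absolute constant. Together with \eqref{eq:chernoff}, this proves \eqref{eq:tree} for small $\kappa$.

Now let $h\le\gl(\gb)-2\gl(\gb/2)-\log C_\kappa$, so that $C_\kappa^{1/2}\,\bbE e^{v_x/2}\le1$. The set $S$ is determined by $T(S)$. A tree with $m$ vertices is determined by listing which children of each vertex it contains, so there are at most $16^m$ of them. Therefore
\[
\bbE\big[Z_{N,h}^{1/2}\big]\le1+\sum_{S\ne\emptyset}2^{-5|T(S)|}\le1+\sum_{m\ge1}2^{-m}=2 .
\]
By Jensen's inequality $\tf(\gb,h)=0$. This is the claimed bound on $h_c(\gb)$. For Gaussian disorder $\gl(\gb)-2\gl(\gb/2)=\gb^2/4$. \qed

\appendix

\section{Gluing and existence of the free energies}

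\begin{lemma}\label{th:glue}
Let $\Gamma=\{x_1,x_2,\dots\}\subset\gL_N$, and let $r_i$ be the distance from $x_i$ to $\gL_N^c\cup\{x_1,\dots,x_{i-1}\}$. Assume that $\gL_N\setminus\Gamma$ is the disjoint union of sets $D_j$, no two of which are joined by an edge. Then for every $v$
\[
\log Z^0_{\gL_N,v}\ge\sum_j\log Z^0_{D_j,v}+\sum_{x\in\Gamma}v_x-\sum_i\log r_i-C(|\Gamma|+N),
\]
where $C$ depends only on $U$.
\end{lemma}

\begin{proof}
Restrict the partition function to the event that $\phi_x\in[0,1]$ for all $x\in\Gamma$. Under $\bP^0_{\gL_N}$, given values in $[0,1]$ at $x_1,\dots,x_{i-1}$, the variable $\phi_{x_i}$ is Gaussian. Its mean is in $[0,1]$ by the maximum principle, and its variance lies between $1/4$ and $C_1\log(1+r_i)$. So the event has probability at least $\prod_i(c/r_i)$.

On this event each $x\in\Gamma$ has weight at least $e^{v_x-C}$. Given the field on $\Gamma$, the fields in the sets $D_j$ are independent, with boundary values in $[0,1]$. We conclude by Lemma~\ref{th:bc}, since $\sum_j|\partial D_j|\le4|\Gamma|+4N$.
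\end{proof}

\begin{proposition}\label{th:exist}
The limits in \eqref{eq:fe} exist and are finite. Moreover $\tf(\gb,h)\ge\max(0,\,h-\gl(\gb)-C)$ and
\begin{equation}\label{eq:all}
\Psi_\gb(s,h)\ge s(h-C)+\gl(s\gb)-s\gl(\gb),
\end{equation}
where $C$ depends only on $U$.
\end{proposition}

\begin{proof}
Lemma~\ref{th:glue} with $\Gamma=\gL_N$ gives the first of the inequalities
\[
\sum_{x\in\gL_N}v_x-CN^2\le\log Z_{N,h}\le\sum_{x\in\gL_N}\big(|v_x|+\sup U\big),
\]
and the second is trivial. So the sequences in \eqref{eq:fe} are bounded. Once the limits are known to exist, this also gives \eqref{eq:all} and the linear lower bound on $\tf$. The bound $\tf\ge0$ comes from Lemma~\ref{th:lift}, which gives $\log Z_{N,h}\ge-CN$.

Fix $R$ and let $k=\lfloor N/(R+1)\rfloor$. Apply Lemma~\ref{th:glue} to the squares $(R+1)j+\gL_R$, $j\in\{0,\dots,k-1\}^2$, with $\Gamma$ the rest of $\gL_N$. The set $\Gamma\cup\gL_N^c$ is connected, so $\Gamma$ can be enumerated with all $r_i=1$. Moreover $|\Gamma|/N^2\to(2R+1)/(R+1)^2$. The disorder variables in the different pieces are independent, and hence
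\[
\liminf_{N\to\infty}\frac{\log\bbE[Z^s_{N,h}]}{N^2}\ge\frac{\log\bbE[Z^s_{R,h}]-C'R}{(R+1)^2},
\]
with $C'$ independent of $R$. Taking the superior limit in $R$ shows that $\Psi_\gb(s,h)$ exists. The same argument applies to $\bbE\log Z_{N,h}$.
\end{proof}

\end{document}
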